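\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\ddb}{\sqrt{-1}\del\overline{\del}}
\newcommand{\DDb}{\sqrt{-1}D\overline{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[An Aubin-Yau inequality for the Lagrangian phase]
{Lagrangian phase, the Aubin-Yau inequality, and geodesics in mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the scale-sharp estimates of Collins-Yau for the Lagrangian phase equation on collapsing manifolds with boundary. These estimates produce $C^{1,\gamma}$ geodesics for the deformed Hermitian-Yang-Mills equation. The addition formula for the cotangent shows that, once the eigenvalues are shifted by a large constant, the phase operator has exactly the concavity needed for the Aubin-Yau Laplacian estimate. All of the estimates then follow from the linear maximum principle and a single barrier. We also derive the algebraic obstructions of Collins-Yau directly, without geodesics.
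\end{abstract}

\maketitle

\section{Introduction}

Under mirror symmetry, special Lagrangian sections of a torus fibration correspond to line bundles whose curvature solves the deformed Hermitian-Yang-Mills (dHYM) equation \cite{LYZ, MMMS}. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let $\alpha$ be a closed real $(1,1)$ form, and put $\alpha_u=\alpha+\ddb u$. The dHYM equation is
\[
\Theta_{\omega}(\alpha_u):=\sum_{i=1}^{n}\arctan\lambda_i=\hat{\theta},
\]
where the $\lambda_i$ are the eigenvalues of $\alpha_u$ with respect to $\omega$, and the constant $\hat\theta$ is an argument of $\int_X(\omega+\sqrt{-1}\alpha)^n$. Guided by Solomon's work on positive Lagrangians \cite{Sol}, Collins-Yau \cite{CY} approached this equation through an infinite dimensional Riemannian manifold $\mathcal{H}$. For hypercritical phase, $\hat\theta\in((n-1)\frac{\pi}{2},n\frac{\pi}{2})$, it is
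\[
\mathcal{H}=\left\{u\in C^{\infty}(X,\mathbb{R}) : \Theta_{\omega}(\alpha_u)>\hat\theta-\tfrac{\pi}{2}\right\}.
\]
Jacob \cite{Jac}, following Rubinstein-Solomon \cite{RuSol}, constructed continuous weak geodesics in $\mathcal{H}$. To get more regular ones, Collins-Yau worked on the thin manifolds
\[
\X_{\epsilon}=X\times\{\epsilon e^{-1}\leq|t|\leq\epsilon\},\qquad \hat\omega=\omega+\sqrt{-1}dt\wedge d\bar t,\qquad 0<\epsilon\leq1,
\]
with the Dirichlet problem
\begin{equation}\label{eq: thin}
\Theta_{\hat\omega}(\alpha+\DDb\phi)=h,\qquad \phi\big|_{|t|=\epsilon}=\phi_0,\qquad \phi\big|_{|t|=\epsilon e^{-1}}=\phi_1.
\end{equation}
Here $D\overline{D}$ acts on the product, $\del\overline{\del}$ and $\nabla^X$ act along $X$, and pull-backs are omitted. Their main theorem says that collapsing the annulus costs no regularity along $X$. Our purpose is to give a simple proof of it.

\begin{thm}[Collins-Yau {\cite[Theorems 1.2 and 6.5]{CY}}]\label{thm: main}
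Let $\phi$ be a smooth $S^1$ invariant solution of~\eqref{eq: thin}. Assume that for some $\eta>0$
\begin{equation}\label{eq: struc}
(n-1)\frac{\pi}{2}+\eta\leq h\leq\Theta_{\omega}(\alpha_{\phi_i})+\frac{\pi}{2}-\eta\qquad\text{on }\X_\epsilon,\quad i=0,1.
\end{equation}
Then
\begin{gather*}
|\phi|+|\nabla^X\phi|+|\nabla^X\overline{\nabla^X}\phi|\leq C,\qquad |\phi_t|\leq\frac{C}{\epsilon},\\
|\nabla^X\phi_{\bar t}|^2+|\phi_{t\bar t}|\leq C\left(\frac{1}{\epsilon^2}+\sup|h_{t\bar t}|+\sup|h_t|^2\right),
\end{gather*}
where $C$ depends only on $(X,\omega)$, $\alpha,\phi_0,\phi_1,\eta$ and a bound for $|\Delta_\omega h|$.
\end{thm}

Condition~\eqref{eq: struc} is contained in the structural condition (C2) of \cite{CY}, and it holds whenever $h=\hat\theta$ is hypercritical and $\phi_0,\phi_1\in\mathcal{H}$. We will in fact work under a weaker condition, which is necessary for a solution to exist; see Remark~\ref{rk: nec}. The existence of smooth $\epsilon$-geodesics and of $C^{1,\gamma}$ weak geodesics follows (Corollary~\ref{cor: geo}).

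The difficult part of Theorem~\ref{thm: main} is the bound for $\nabla^X\overline{\nabla^X}\phi$. The general second order estimates of \cite{CJY, Sz} involve $\sup|\nabla\phi|^2$, which is of size $\epsilon^{-2}$ here. Collins-Yau instead perturb and differentiate the largest eigenvalue along $X$, divide the eigenvalues on $\X_\epsilon$ into large and small ones, and compare third order terms case by case. We know of no other proof. The later work on $C^{1,1}$ regularity and on the geometry of $\mathcal{H}$ \cite{CCL, CL} builds on this estimate.

Our observation is that the classical computation of Aubin and Yau \cite{Au, Y} applies to the form $\chi+K\hat\omega$, where $\chi=\alpha+\DDb\phi$ and $K=\cot\frac{\eta}{2(n+1)}$. If $L$ denotes the linearized operator, then
\begin{equation}\label{eq: introAY}
L\log\Tr_{\omega}\left(\chi|_{TX}+K\omega\right)\geq-C
\end{equation}
at every point, with no gradient term. The reason is Lemma~\ref{lem: key}, a matrix inequality whose proof is a few lines of trigonometry. The rest of the argument shortens as well. One subsolution serves as the barrier for every estimate, and we need no separate maximum principle for the gradient, no theory of $\mathcal{C}$-subsolutions, and no eigenvalue asymptotics at the boundary.

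Let us indicate what is borrowed. For the Monge-Amp\`ere equation, estimates along the fibers in the spirit of~\eqref{eq: introAY} appear in work of He \cite{He} and in \cite[Section 6.1]{CY}; the latter is the closest model for Proposition~\ref{prop: AY}. Strengthened concavity conditions like the one in Lemma~\ref{lem: key} were used for inverse $\sigma_k$ equations in \cite{FLM, CoSz}. Shifting by a multiple of $\omega$ is a familiar way of writing dHYM as a generalized Monge-Amp\`ere equation \cite{Pin}. Lemma~\ref{lem: key} refines the concavity results of \cite{Yu2, CPW, GC, Tak}, and is related to the Jacobi inequalities of Wang-Yuan \cite{WY}. The shift of angles in its proof is that of the Lewy-Yuan rotation \cite{Yu1}. The barrier argument at the boundary is adapted from Guan \cite{Gu} and Chen \cite{Ch}. Bounding the time derivative by convexity is as in \cite{Bl, CCL}.

Collins-Yau apply their geodesics to obtain algebraic obstructions to solving the dHYM equation. For completeness we give a direct proof of this result too. Let $\Delta\subset\mathbb{C}$ be the unit disk.

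\begin{thm}[Collins-Yau {\cite[Theorem 1.3]{CY}}]\label{thm: alg}
Let $\mathfrak{J}_0\subset\cdots\subset\mathfrak{J}_r=\mathcal{O}_X$ be coherent ideal sheaves, and put $\mathfrak{I}=\sum_k t^k\mathfrak{J}_k$ on $X\times\Delta$. Let $f$ be a log resolution of $\mathfrak{I}$, with $f^{-1}\mathfrak{I}=\mathcal{O}(-E)$. If $[\alpha]$ contains a solution of the dHYM equation with $\hat\theta>(n-2)\frac{\pi}{2}$, then for all sufficiently small $\delta>0$
\[
E.{\rm Im}\left[e^{-\sqrt{-1}\hat\theta}\left(f^*[\omega]+\sqrt{-1}(f^*[\alpha]-\delta E)\right)^n\right]\geq0,
\]
with equality exactly when $\mathfrak{I}=(t^\ell)$ for some $\ell$.
\end{thm}

The paper is arranged as follows. In Section~\ref{sec: setup} we move the problem to a fixed manifold. Section~\ref{sec: prelim} contains the linear algebra. In Section~\ref{sec: C0} we construct the barrier and bound $\phi$ and $\phi_t$. Sections~\ref{sec: C2} and~\ref{sec: bdry} give the interior and boundary $C^2$ estimates, which complete the proof of Theorem~\ref{thm: main}, and then the existence of geodesics. Section~\ref{sec: alg} proves Theorem~\ref{thm: alg} and is independent of the others.

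\section{Approximate geodesics and the rescaled problem}\label{sec: setup}

Replace $\phi(x,t)$ and $h(x,t)$ by $\phi(x,\epsilon t)$ and $h(x,\epsilon t)$. Then~\eqref{eq: thin} becomes a problem on the fixed manifold $\X=\X_1$,
\begin{equation}\label{eq: main}
\Theta_{\hat\omega_\epsilon}(\chi)=h,\qquad \phi\big|_{s=0}=\phi_0,\qquad\phi\big|_{s=1}=\phi_1,
\end{equation}
where
\[
\chi=\alpha+\DDb\phi,\qquad\hat\omega_\epsilon=\omega+\epsilon^2\sqrt{-1}dt\wedge d\bar t,\qquad s=-\log|t|\in[0,1].
\]
For $h=\hat\theta$ this is the $\epsilon$-geodesic equation of \cite{CY}. We keep the notation $\hat\omega=\hat\omega_1$, so that $\hat\omega_\epsilon\leq\hat\omega$. An $S^1$ invariant function satisfies $|u_s|=2|t||u_t|$ and $u_{ss}=4|t|^2u_{t\bar t}$.

In place of~\eqref{eq: struc} we assume that there is a smooth $S^1$ invariant function $\psi$ on $\X$, with boundary values $\phi_0,\phi_1$, such that
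\begin{equation}\label{eq: S}
(n-1)\frac{\pi}{2}+\eta\leq h\leq\Theta_\omega(\alpha_\psi)+\frac{\pi}{2}-\eta.
\end{equation}
Here $\alpha_\psi=\alpha+\ddb\psi$ involves only derivatives along $X$. We call a constant \emph{uniform} if it depends only on $(X,\omega),\alpha,\psi,\eta$ and a bound for $|\Delta_\omega h|$. The letters $c,C$ denote positive uniform constants.

\begin{thm}\label{thm: fixed}
Let $\phi$ be a smooth $S^1$ invariant solution of~\eqref{eq: main}, and assume~\eqref{eq: S}. Put $\Lambda=1+\sup|h_{t\bar t}|+\sup|h_t|^2$. Then
\[
|\phi|+|\phi_t|+|\nabla^X\phi|+|\nabla^X\overline{\nabla^X}\phi|\leq C,\qquad|\nabla^X\phi_{\bar t}|^2+|\phi_{t\bar t}|\leq C\Lambda.
\]
\end{thm}

This implies Theorem~\ref{thm: main}. Indeed, if~\eqref{eq: struc} holds then $\psi=(1-s)\phi_0+s\phi_1$ satisfies~\eqref{eq: S}, by Lemma~\ref{lem: convex} below, applied at each point with $m=n$ and $\sigma=h-\frac{\pi}{2}+\eta$. Returning to $\X_\epsilon$ multiplies each $t$ or $\bar t$ derivative by $\epsilon^{-1}$.

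Besides the maximum principle, the only analytic fact used to prove Theorem~\ref{thm: fixed} is the following consequence of Green's formula on $X$:
\begin{equation}\label{eq: green}
\sup_X|\nabla^Xu|\leq C(X,\omega)\sup_X|\Delta_\omega u|.
\end{equation}
In particular $|\nabla^Xh|\leq C$.

\section{Analytic preliminaries}\label{sec: prelim}

For a Hermitian $m\times m$ matrix $M$ with eigenvalues $\mu_i$, let $F(M)=\sum_i\arctan\mu_i$. Its derivative is $F'(Z)=\Tr((1+M^2)^{-1}Z)$. Differentiating again and extending by complex linearity, we find that for diagonal $M$ and any complex matrix $Z$
\[
F'(Z)=\sum_i\frac{Z_{ii}}{1+\mu_i^2},\qquad -F''(Z,Z^*)=\sum_{i,j}\frac{(\mu_i+\mu_j)|Z_{ij}|^2}{(1+\mu_i^2)(1+\mu_j^2)}.
\]
We always write $\mu_i=\cot\theta_i$ with $\theta_i\in(0,\pi)$, so that $\sum_i\theta_i=m\frac{\pi}{2}-F(M)$.

\begin{lem}\label{lem: key}
Suppose $F(M)\geq(m-2)\frac{\pi}{2}+\eta$, with $M$ diagonal and $\eta>0$. Let $K=\cot\frac{\eta}{2m}$. Then $\mu_j+K\geq1$ for all $j$, and for every complex matrix $Z$
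\[
-F''(Z,Z^*)\geq\sum_{i,j}\frac{|Z_{ij}|^2}{(1+\mu_i^2)(\mu_j+K)}-2\cot\left(\frac{\eta}{2}\right)|F'(Z)|^2.
\]
\end{lem}

\begin{proof}
We first note that if $a_i>0$ and $\sum_ia_i<\pi$, then
\begin{equation}\label{eq: cot}
\sum_i\cot(a_i)|y_i|^2\geq\cot\Big(\sum_ia_i\Big)\Big|\sum_iy_i\Big|^2\qquad\text{for all }y_i\in\mathbb{C}.
\end{equation}
By induction it is enough to treat two terms. Put $p=\cot a_1$ and $q=\cot a_2$. Then $p+q>0$ and $\cot(a_1+a_2)=\frac{pq-1}{p+q}$, so~\eqref{eq: cot} follows from
\[
(p+q)\left(p|y_1|^2+q|y_2|^2\right)=pq|y_1+y_2|^2+|py_1-qy_2|^2.
\]

The hypothesis says that $\sum_i\theta_i\leq\pi-\eta$. Hence $\mu_j+K\geq\cot\frac{\eta}{2}-\cot\eta=1/\sin\eta\geq1$. Put $\rho=\frac{\eta}{2m}$ and $Y_{ij}=Z_{ij}\sin\theta_i\sin\theta_j$. Then $F'(Z)=\sum_iY_{ii}$, and
\[
-F''(Z,Z^*)-\sum_{i,j}\frac{|Z_{ij}|^2}{(1+\mu_i^2)(\mu_j+K)}=\sum_{i,j}c_{ij}|Y_{ij}|^2,
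\]
where
\[
c_{ij}=\mu_i+\mu_j-\frac{1+\mu_j^2}{\mu_j+K}=\mu_i+\frac{K\mu_j-1}{\mu_j+K}=\cot\theta_i+\cot(\theta_j+\rho).
\]
If $i\neq j$ then $\theta_i+\theta_j+\rho<\pi$, so $c_{ij}>0$. For the diagonal terms, apply~\eqref{eq: cot} once with $a_i=\theta_i$ and once with $a_i=\theta_i+\rho$. In both cases $\sum_ia_i\leq\pi-\frac{\eta}{2}$. Therefore $\sum_ic_{ii}|Y_{ii}|^2\geq-2\cot(\frac{\eta}{2})|\sum_iY_{ii}|^2$.
\end{proof}

The next lemma is due to Yuan \cite{Yu2}. We include a proof, which goes through the concavity of the cotangent of the phase \cite{GC, Tak}.

\begin{lem}\label{lem: convex}
The set $\{F\geq\sigma\}$ is convex for $\sigma>(m-2)\frac{\pi}{2}$. In particular, if $F(N)\geq F(M)>(m-2)\frac{\pi}{2}$, then the derivative at $M$ satisfies $F'(N-M)\geq0$.
\end{lem}

\begin{proof}
Let $\theta=m\frac{\pi}{2}-F$ and $U=\{\theta<\pi\}$. The last step of the previous proof, with $\rho=0$, gives $-F''(Z,Z)\geq2\cot\theta\,F'(Z)^2$ on $U$ for Hermitian $Z$. This says that $\cot\theta$ is locally concave. So on any segment contained in $U$, the minimum of $F$ is attained at an endpoint. It follows that the set of pairs in $U\times U$ joined by a segment in $U$ is closed, as well as open and non-empty. Finally, $U$ is connected, since adding positive multiples of the identity moves each of its points into a fixed convex subset $\{M\geq R\}$, $R\gg1$. Thus every pair is joined by a segment in $U$, and the lemma follows.
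\end{proof}

The last lemma compares the phases on $\X$ and on $X$.

\begin{lem}\label{lem: block}
Let $\beta$ be a real $(1,1)$ form at a point of $\X$. Let $\beta_X$ be its restriction to $TX$, and let $b=(\beta_{a\bar t})_{a=1}^n$ be its mixed components in an $\omega$-unitary frame. For $0<\epsilon\leq1$ the following hold.
\begin{enumerate}
\item $\Theta_{\hat\omega_\epsilon}(\beta)<\Theta_\omega(\beta_X)+\frac{\pi}{2}$.
\item If $\delta>0$ and $\beta_{t\bar t}\geq\delta^{-1}(1+|b|^2)$, then
\[
\Theta_{\hat\omega_\epsilon}(\beta)\geq\Theta_\omega(\beta_X)+\frac{\pi}{2}-(n+1)\delta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the interlacing of eigenvalues. For (2), the matrix of $\beta$ in an $\hat\omega_\epsilon$-unitary frame satisfies, by Cauchy-Schwarz,
\[
\begin{pmatrix}\epsilon^{-2}\beta_{t\bar t}&\epsilon^{-1}b^*\\ \epsilon^{-1}b&\beta_X\end{pmatrix}
\geq\begin{pmatrix}\epsilon^{-2}(\beta_{t\bar t}-\delta^{-1}|b|^2)&0\\0&\beta_X-\delta\end{pmatrix}
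\geq\begin{pmatrix}\delta^{-1}&0\\0&\beta_X-\delta\end{pmatrix}.
\]
Now use that $F$ is increasing, $\arctan$ is $1$-Lipschitz, and $\arctan\delta^{-1}\geq\frac{\pi}{2}-\delta$.
\end{proof}

\begin{rk}\label{rk: nec}
Fix $\phi_0,\phi_1$ and a smooth function $h>(n-1)\frac{\pi}{2}$ on $\X$. If~\eqref{eq: main} has a smooth $S^1$ invariant solution for one value of $\epsilon$, then by Lemma~\ref{lem: block} (1) and compactness this solution can serve as $\psi$ in~\eqref{eq: S}, for some $\eta>0$. So for such $h$, Theorem~\ref{thm: fixed} gives bounds independent of $\epsilon$ with no structural hypothesis at all.
\end{rk}

\section{The $C^0$ estimate and the time derivative}\label{sec: C0}

Let $\phi$ be as in Theorem~\ref{thm: fixed}. We use Section~\ref{sec: prelim} with $m=n+1$, so that
\begin{equation}\label{eq: pos}
\chi+K\hat\omega_\epsilon\geq\hat\omega_\epsilon,\qquad K=\cot\frac{\eta}{2(n+1)}.
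\end{equation}
At a given point, the indices $i,j$ refer to an $\hat\omega_\epsilon$-unitary basis $e_0,\ldots,e_n$ in which $\chi$ is diagonal, with entries $\mu_i$. For a $(1,1)$ form $\beta$ and a function $u$ we write
\[
F'(\beta)=\sum_i\frac{\beta_{i\bar i}}{1+\mu_i^2},\qquad Lu=F'(\DDb u),\qquad\cF=F'(\hat\omega).
\]
The operator $L$ is elliptic. Note that $\cF$ is defined using the fixed metric $\hat\omega$. By~\eqref{eq: S} we have $\eta\leq\sum_i\theta_i\leq\pi-\eta$, so the largest $\theta_i$ lies in $[\frac{\eta}{n+1},\pi-\eta]$. Therefore
\begin{equation}\label{eq: trace}
\cF\geq F'(\hat\omega_\epsilon)=\sum_i\sin^2\theta_i\geq c.
\end{equation}
Until the end of Section~\ref{sec: bdry} we fix $\delta=\frac{\eta}{2(n+1)}$.

\begin{prop}\label{prop: barrier}
There is a uniform constant $A$ such that $\underline\phi=\psi-As(1-s)$ satisfies $\Theta_{\hat\omega_\epsilon}(\alpha+\DDb\underline\phi)>h$, and $v=\phi-\underline\phi$ satisfies
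\[
Lv\leq-\delta\cF,\qquad v|_{\del\X}=0,\qquad0\leq v\leq C,\qquad|v_s|\leq C.
\]
In particular $|\phi|+|\phi_t|\leq C$.
\end{prop}

\begin{proof}
Put $\underline\chi=\alpha+\DDb\underline\phi$ and $\beta=\underline\chi-\delta\hat\omega$. Then $\beta_X=\alpha_\psi-\delta\omega$, the mixed components of $\beta$ do not depend on $A$, and $\beta_{t\bar t}\geq\frac{A}{2}-C$. For large uniform $A$, Lemma~\ref{lem: block} (2) and~\eqref{eq: S} give
\[
\Theta_{\hat\omega_\epsilon}(\underline\chi)\geq\Theta_{\hat\omega_\epsilon}(\beta)\geq\Theta_\omega(\alpha_\psi)+\frac{\pi}{2}-(2n+1)\delta>h.
\]
By Lemma~\ref{lem: convex}, $0\leq F'(\beta-\chi)=-Lv-\delta\cF$. Since $v$ vanishes on $\del\X$, the maximum principle gives $v\geq0$. Hence $v_s\geq0$ at $s=0$, and $v_s\leq0$ at $s=1$. By~\eqref{eq: pos} we have $\phi_{t\bar t}\geq-K$, so $v_{ss}\geq-C$. Integrating from $s=0$ gives $v_s\geq-C$, and integrating from $s=1$ gives $v_s\leq C$. One more integration bounds $v$.
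\end{proof}

\begin{cor}\label{cor: max}
If $Lu\geq-B$ on $\X$ for a constant $B\geq0$, then $u\leq\max_{\del\X}u+CB$.
\end{cor}

\begin{proof}
By~\eqref{eq: trace}, $Lv\leq-c\delta$. Apply the maximum principle to $u-\frac{B}{c\delta}v$.
\end{proof}

\section{Interior $C^2$ estimates}\label{sec: C2}

Define
\[
T=\Tr_\omega(\chi_X+K\omega)=\Delta_\omega\phi+\Tr_\omega\alpha+nK.
\]
By~\eqref{eq: pos} we have $\omega\leq\chi_X+K\omega\leq T\omega$. In particular $T\geq1$ and $|\chi_X|\leq CT$.

\begin{prop}\label{prop: AY}
On $\X$ we have $L\log T\geq-C$ and $L\phi_{t\bar t}\geq-C\Lambda$.
\end{prop}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection of the product metric $\hat\omega_\epsilon$. The subbundle $TX$ and the vector field $\del_t$ are parallel, and the curvature $R$ is pulled back from $X$. Fix a point and a $(1,0)$ vector $V$. Differentiating~\eqref{eq: main} gives
\[
h_V=F'(\nabla_V\chi),\qquad h_{V\bar V}=F'(\nabla_V\nabla_{\bar V}\chi)+F''(\nabla_V\chi,\nabla_{\bar V}\chi).
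\]
Lemma~\ref{lem: key}, with $Z_{ij}=\nabla_V\chi_{i\bar j}$, then yields
\begin{equation}\label{eq: twice}
F'(\nabla_V\nabla_{\bar V}\chi)\geq\sum_{i,j}\frac{|\nabla_V\chi_{i\bar j}|^2}{(1+\mu_i^2)(\mu_j+K)}+h_{V\bar V}-C|h_V|^2.
\end{equation}
Since $\chi$ is closed, $\nabla_i\chi_{V\bar V}=\nabla_V\chi_{i\bar V}$ and $\nabla_{\bar i}\chi_{i\bar V}=\nabla_{\bar V}\chi_{i\bar i}$. Commuting $\nabla_{\bar i}$ with $\nabla_V$ we get
\begin{equation}\label{eq: commute}
\nabla_{\bar i}\nabla_i\chi_{V\bar V}=\nabla_V\nabla_{\bar V}\chi_{i\bar i}+\chi\big(R(V,\bar e_i)e_i,\bar V\big)+\chi\big(e_i,R(V,\bar e_i)\bar V\big).
\end{equation}
For $V=\del_t$ the curvature terms vanish. Hence $L\phi_{t\bar t}\geq h_{t\bar t}-C|h_t|^2$, which is the second claim.

Now let $V$ run over an $\omega$-unitary basis $V_1,\ldots,V_n$ of $T^{1,0}X$. The vectors $R(V,\bar e_i)e_i$ and $R(V,\bar e_i)\bar V$ are tangent to $X$ and have uniformly bounded length. So the first curvature term in~\eqref{eq: commute} is bounded by $C|\chi_X|\leq CT$. The second is bounded by $C|\mu_i|$, because $e_i$ is an eigenvector. Divide~\eqref{eq: commute} by $1+\mu_i^2$, sum over $i$ and over the basis, and use~\eqref{eq: twice}. Since $|\Delta_\omega h|+|\nabla^Xh|\leq C$, the result is
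\begin{equation}\label{eq: LT}
LT\geq\sum_i\frac{1}{1+\mu_i^2}\sum_{a,j}\frac{|\nabla_{V_a}\chi_{i\bar j}|^2}{\mu_j+K}-CT.
\end{equation}
Write $V_a=\sum_jV_a^je_j$. Then
\[
T=\sum_{a,j}|V_a^j|^2(\mu_j+K),\qquad\nabla_iT=\sum_a\nabla_{V_a}\chi_{i\bar V_a}=\sum_{a,j}\overline{V_a^j}\,\nabla_{V_a}\chi_{i\bar j}.
\]
By Cauchy-Schwarz,
\[
|\nabla_iT|^2\leq T\sum_{a,j}\frac{|\nabla_{V_a}\chi_{i\bar j}|^2}{\mu_j+K}.
\]
Combining this with~\eqref{eq: LT} gives
\[
L\log T=\frac{LT}{T}-\frac{1}{T^2}\sum_i\frac{|\nabla_iT|^2}{1+\mu_i^2}\geq-C.\qedhere
\]
\end{proof}

\begin{cor}\label{cor: interior}
We have
\[
|\nabla^X\phi|+|\nabla^X\overline{\nabla^X}\phi|\leq C,\qquad|\nabla^X\phi_{\bar t}|^2+|\phi_{t\bar t}|\leq C\Big(\Lambda+\max_{\del\X}|\phi_{t\bar t}|\Big).
\]
\end{cor}

\begin{proof}
On $\del\X$ the function $T$ is determined by $\phi_0$ and $\phi_1$. So Corollary~\ref{cor: max}, applied to $\log T$, gives $T\leq C$. This bounds $\nabla^X\overline{\nabla^X}\phi$, and~\eqref{eq: green} on each fiber bounds $\nabla^X\phi$. Corollary~\ref{cor: max} also gives the upper bound for $\phi_{t\bar t}$. Finally, the positivity in~\eqref{eq: pos} gives $\phi_{t\bar t}\geq-K$ and $|\phi_{V\bar t}|^2\leq T(\phi_{t\bar t}+K)$ for every unit vector $V\in T^{1,0}X$.
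\end{proof}

\section{Boundary $C^2$ estimates and existence of geodesics}\label{sec: bdry}

\begin{prop}\label{prop: bdry}
On $\del\X$ we have $|\nabla^X\phi_s|+|\phi_{t\bar t}|\leq C$.
\end{prop}

\begin{proof}
Fix $x_0\in X$ and a holomorphic coordinate ball $B=\{|z|\leq1\}\subset X$ centered at $x_0$. By compactness these charts can be chosen with bounds independent of $x_0$. Let $\xi$ be one of the $2n$ real coordinate derivatives on $B$. We let it act on forms through their coefficients in the coordinates $(z,t)$, so that $\xi\hat\omega_\epsilon=\xi\omega$. Apply $\xi$ to the equation $\Tr\arctan(\hat\omega_\epsilon^{-1}\chi)=h$, with $\chi=\underline\chi+\DDb v$. This gives
\begin{equation}\label{eq: xi}
\xi h=L(\xi v)+F'(\xi\underline\chi)-\sum_i\frac{\mu_i}{1+\mu_i^2}(\xi\omega)_{i\bar i}.
\end{equation}
We have $\pm\xi\underline\chi\leq C\hat\omega$ and $\pm\xi\omega\leq C\omega\leq C\hat\omega_\epsilon$. With~\eqref{eq: trace} it follows that $|L(\xi v)|\leq C\cF$. Also $L|z|^2\leq C\cF$.

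By Corollary~\ref{cor: interior} there is a uniform constant $A_1\geq\sup|\xi v|$. Since $Lv\leq-\delta\cF$, we can then choose a uniform $A_2>0$ so that the functions
\[
w_\pm=A_2v+A_1|z|^2\pm\xi v
\]
satisfy $Lw_\pm\leq0$ on $B\times\{e^{-1}\leq|t|\leq1\}$. They are non-negative where $|z|=1$, by the choice of $A_1$. They are also non-negative where $s=0,1$, since there $v=\xi v=0$. Hence $w_\pm\geq0$, and at $z=0$ this reads $|\xi v|\leq A_2v$. Both sides vanish at $s=0,1$, so at these points $|\xi v_s|\leq A_2|v_s|\leq C$. This bounds $\nabla^X\phi_s$ on $\del\X$.

In particular the mixed components $b$ of $\chi$ are uniformly bounded on $\del\X$. There we also have $\chi_X=\alpha_\psi$. If $\phi_{t\bar t}\geq\delta^{-1}(1+|b|^2)$ at a boundary point, then Lemma~\ref{lem: block} (2) and~\eqref{eq: S} would give
\[
h\geq\Theta_\omega(\alpha_\psi)+\frac{\pi}{2}-\frac{\eta}{2}\geq h+\frac{\eta}{2}.
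\]
Thus $-K\leq\phi_{t\bar t}\leq C$ on $\del\X$.
\end{proof}

Proposition~\ref{prop: barrier}, Corollary~\ref{cor: interior} and Proposition~\ref{prop: bdry} together prove Theorem~\ref{thm: fixed}, and hence Theorem~\ref{thm: main}.

We now deduce the existence of geodesics; compare \cite[Theorems 6.6 and 6.7]{CY}. Besides linear elliptic theory, we use two standard results. The first is the Evans-Krylov theorem up to the boundary \cite[Section 17.8]{GT}: for a concave, uniformly elliptic equation with smooth coefficients and smooth Dirichlet data, a $C^2$ bound for a smooth solution implies a $C^{2,\gamma}$ bound for some $\gamma>0$. The second is the weak continuity of wedge products of the currents $\DDb u$ under locally uniform convergence of continuous plurisubharmonic functions \cite{BT}.

\begin{cor}\label{cor: geo}
Let $h$ be a smooth $S^1$ invariant function on $\X$ satisfying~\eqref{eq: S}. For each $\epsilon\in(0,1]$, problem~\eqref{eq: main} has a unique smooth solution $\phi^\epsilon$, and it is $S^1$ invariant. As $\epsilon\to0$, these solutions converge in $C^{1,\gamma}(\X)$, for every $\gamma<1$, to a function $\phi$ with $\DDb\phi\in L^\infty$ and
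\[
{\rm Im}\left[e^{-\sqrt{-1}h}\left(\omega+\sqrt{-1}(\alpha+\DDb\phi)\right)^{n+1}\right]=0
\]
in the sense of Bedford-Taylor. In particular, for hypercritical $\hat\theta$, any two points of $\mathcal{H}$ are joined by smooth $\epsilon$-geodesics and by a $C^{1,\gamma}$ weak geodesic.
\end{cor}

\begin{proof}
Solutions are unique by the maximum principle, and hence $S^1$ invariant. To prove existence we fix $\epsilon$ and allow constants to depend on it. Let $\underline h=\Theta_{\hat\omega_\epsilon}(\underline\chi)$. By Proposition~\ref{prop: barrier} and Lemma~\ref{lem: block} (1),
\[
h<\underline h<\Theta_\omega(\alpha_\psi)+\frac{\pi}{2}.
\]
So the right hand sides $(1-\tau)\underline h+\tau h$, $\tau\in[0,1]$, all satisfy~\eqref{eq: S} with one smaller value of $\eta$. At $\tau=0$ we have the solution $\underline\phi$, and solvability is open in $\tau$ by the implicit function theorem.

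Theorem~\ref{thm: fixed} bounds $\phi$, $\nabla\phi$ and $\DDb\phi$ along this path, so $L$ is uniformly elliptic. Proposition~\ref{prop: bdry} and $S^1$ invariance bound the real Hessian $\nabla^2\phi$ on $\del\X$. Differentiating the equation once and twice, and using Lemma~\ref{lem: key}, we get
\[
L|\nabla\phi|^2\geq c|\nabla^2\phi|^2-C,\qquad L\big(\nabla^2\phi(\zeta,\zeta)\big)\geq-C(1+|\nabla^2\phi|)
\]
at any given point, where $\zeta$ is a real unit vector extended by radial parallel transport. Evaluating at a maximum of $\nabla^2\phi(\zeta,\zeta)+|\nabla\phi|^2$ over the unit tangent bundle bounds $\nabla^2\phi$ from above. Its trace is bounded, so it is also bounded from below. By the proof of Lemma~\ref{lem: convex}, the equation is concave when written in terms of $\cot((n+1)\frac{\pi}{2}-F)$. The Evans-Krylov and Schauder estimates now show that solvability is closed in $\tau$.

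We return to uniform constants. By the implicit function theorem $\phi^\epsilon$ is smooth in $\epsilon$, and $\dot\phi=\del_\epsilon\phi^\epsilon$ vanishes on $\del\X$. Differentiate the equation in $\epsilon$, as in~\eqref{eq: xi}. Since $2\epsilon|\mu_i|\leq1+\epsilon^2\mu_i^2$ and $\epsilon^2\sum_i|dt(e_i)|^2=1$, we find
\[
|L\dot\phi|=\Big|\sum_i\frac{2\epsilon\mu_i}{1+\mu_i^2}|dt(e_i)|^2\Big|\leq\cF+1\leq C\cF.
\]
Hence $|\dot\phi|\leq Cv\leq C$, and $\phi^\epsilon$ converges uniformly as $\epsilon\to0$. By Theorem~\ref{thm: fixed}, $|\DDb\phi^\epsilon|_{\hat\omega}$ is bounded independently of $\epsilon$. The $W^{2,p}$ estimates for $\Delta_{\hat\omega}$ then give convergence in $C^{1,\gamma}$, and \cite{BT} lets us pass to the limit in
\[
{\rm Im}\left[e^{-\sqrt{-1}h}\left(\hat\omega_\epsilon+\sqrt{-1}(\alpha+\DDb\phi^\epsilon)\right)^{n+1}\right]=0.
\]
Finally, when $h=\hat\theta$, Lemma~\ref{lem: block} (1) shows that $\phi^\epsilon(\cdot,t)\in\mathcal{H}$ for all $t$.
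\end{proof}

\section{Algebraic obstructions}\label{sec: alg}

We prove Theorem~\ref{thm: alg} by finding the leading term in $\delta$, as is done for the ideal of a subvariety in \cite[Section 7]{CY}. Its sign comes from a pointwise positivity observed by Collins-Jacob-Yau \cite[Section 8]{CJY}. Unlike the argument by geodesics, this does not describe the admissible range of $\delta$ in terms of $\mathcal{H}$.

\begin{proof}[Proof of Theorem~\ref{thm: alg}]
We may assume that $\alpha$ is the solution. Define closed real forms
\[
\Psi_k={\rm Im}\left[(\sqrt{-1})^ke^{-\sqrt{-1}\hat\theta}(\omega+\sqrt{-1}\alpha)^{n-k}\right],\qquad0\leq k\leq n.
\]
The quantity in the theorem is
\[
P(\delta)=\sum_{k=0}^n\binom{n}{k}\delta^k\,E.(-E)^k.f^*[\Psi_k].
\]
Diagonalize $\alpha$ at a point, with eigenvalues $\cot\theta_j$, $\theta_j\in(0,\pi)$. Then $\sum_j\theta_j=n\frac{\pi}{2}-\hat\theta<\pi$. From $1+\sqrt{-1}\cot\theta=\sqrt{-1}e^{-\sqrt{-1}\theta}/\sin\theta$ we get
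\[
\Psi_k=(n-k)!\sum_{|I|=n-k}\sin\Big(\sum_{j\notin I}\theta_j\Big)\bigwedge_{j\in I}\frac{\sqrt{-1}dz_j\wedge d\bar z_j}{\sin\theta_j}.
\]
Thus $\Psi_0=0$. For $k\geq1$ all the coefficients are positive, so $\int_V\Psi_k>0$ for every irreducible subvariety $V\subset X$ of codimension $k$.

Multiplying $\mathfrak{I}$ by $t$ adds the principal divisor ${\rm div}(t)$ to $E$. This divisor is homologous to a general fiber, which does not meet $E$, so $P$ changes by $\int_X\Psi_0=0$. We may therefore divide $\mathfrak{I}$ by a power of $t$ and assume $\mathfrak{J}_0\neq0$. If now $\mathfrak{J}_0=\mathcal{O}_X$, then the original ideal was $(t^\ell)$ and $P\equiv0$.

Otherwise the zero set of $\mathfrak{I}$ is $W\times\{0\}$, where $W\subset X$ is non-empty and has codimension $q\geq1$. By the projection formula we may compute $P$ with $f$ replaced by the blow-up of $\mathfrak{I}$. Then $-E$ is $f$-ample, and the cycle $E=\sum_jm_jE_j$, with $m_j>0$ and $\dim E_j=n$, maps onto $W$. The number $E_j.(-E)^k.f^*[\Psi_k]$ vanishes if $\dim f(E_j)<n-k$. If $\dim f(E_j)=n-k$, it equals $d_j\int_{f(E_j)}\Psi_k$, where $d_j>0$ is the degree of $-E$ on a general fiber of $E_j\to f(E_j)$. Every $f(E_j)$ has dimension at most $n-q$, and at least one has dimension exactly $n-q$. Hence $P(\delta)=a\delta^q+O(\delta^{q+1})$ with $a>0$, and $P(\delta)>0$ for small $\delta>0$.
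\end{proof}

\end{document}
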